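# A short proof of the Hardy inequalities for fractional Laguerre and Dunkl–Hermite operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ciaurri, Roncal and Thangavelu proved Hardy inequalities for the conformal fractional powers of the Laguerre and Dunkl–Hermite operators. We show that their Dunkl–Hermite inequality follows in one line from the value of the lowest eigenvalue. We prove their finer Laguerre inequality in about a page, using the beta integral, one change of variable and two squares. The same proof gives the sharp constant and all optimizers, allows a larger range of parameters, and applies unchanged to the Dunkl–Hermite operator.

## 1. Statements

### Setting

We treat two settings at once.

* **(L)** $X=(0,\infty)$, $d\mu=x^{2\alpha+1}dx$ with $\alpha>-1$, and $H=L_\alpha=-\partial_x^2-\frac{2\alpha+1}{x}\partial_x+x^2$.
* **(D)** $X=\mathbb R^d$ and $H=-\Delta_\kappa+|x|^2$, where $\Delta_\kappa$ is the Dunkl Laplacian of a root system with positive roots $\Sigma_+$ and multiplicity $\kappa\ge0$. Here $d\mu=\prod_{\beta\in\Sigma_+}|\langle\beta,x\rangle|^{2\kappa(\beta)}dx$, and we set $\alpha=\frac d2-1+\sum_{\beta\in\Sigma_+}\kappa(\beta)$.

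Put $\nu=\alpha+1>0$. As usual, $H$ is the self-adjoint operator on $L^2(\mu)$ diagonalized by the Laguerre functions in (L) and by the generalized Hermite functions [R1] in (D). Its eigenvalues are $4n+2\nu$ in (L) and $2n+2\nu$ in (D), for $n=0,1,\dots$. In both cases $H\ge2\nu$.

Fix $\delta>0$ and $0<\sigma<\nu+1$, and define
$$
m(a)=\frac{\Gamma(a+\frac{1+\sigma}2)}{\Gamma(a+\frac{1-\sigma}2)},\qquad H_\sigma=4^\sigma m(H/4),\qquad B=\delta^\sigma m(\nu/2).
$$
Let $Q(f)=\|H_\sigma^{1/2}f\|^2$ on the form domain of $H_\sigma$. This domain contains $C_0^\infty(X)$, where $Q(f)=\langle H_\sigma f,f\rangle$.

Write $z=(\delta+|x|^2)/2$ and let $K_p$ be Macdonald's function. The weights of [CRT] are
$$
w_s(x)=\frac{\sqrt\pi\,2^{1-s}}{\Gamma(\frac{\nu+1+s}2)}\,(2z)^{-\frac{\nu+s}2}K_{\frac{\nu+s}2}(z)\qquad(s=\pm\sigma)
$$
and
$$
W=\frac{4^\sigma}{\delta^\sigma}B^2\,\frac{w_\sigma}{w_{-\sigma}}=\frac{B}{(\delta+|x|^2)^\sigma}\cdot\frac{K_{(\nu+\sigma)/2}(z)}{K_{(\nu-\sigma)/2}(z)}.\tag{1}
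$$

### Known results

The main results of Ciaurri, Roncal and Thangavelu are the following. We use the numbering of the arXiv version.

**Theorem A** [CRT, Theorem 1.1]. *In setting (L), for $\alpha>-\frac12$, $0<\sigma<1$ and $f\in C_0^\infty(0,\infty)$,*
$$
B\int\frac{|f|^2}{(\delta+x^2)^\sigma}\,d\mu\le\int W|f|^2\,d\mu\le\langle H_\sigma f,f\rangle .
$$

**Theorem B** [CRT, Theorem 1.2]. *In setting (D), for $0<\sigma<1$ and $f\in C_0^\infty(\mathbb R^d)$,*
$$
B\int\frac{|f|^2}{(\delta+|x|^2)^\sigma}\,d\mu\le\langle H_\sigma f,f\rangle .
$$

The operator in Theorem B is defined in [CRT, §4.4] as $m(H/2)$, but is then used as $H_\sigma$. We prove both versions. The authors also assert that the second inequality in Theorem A is sharp, with optimizer $w_{-\sigma}$. This is true once a missing factor $4^\sigma$ is restored (see Section 5).

I know of two earlier methods.

1. **Ground state representation.** The proof of Theorem A in [CRT] follows [FLS] and [RT]. It uses Laguerre convolution and a hypersingular integral formula for $H_\sigma$, whose convergence requires kernel estimates. It computes $H_\sigma w_{-\sigma}$ from the Laguerre coefficients of $w_{\pm\sigma}$. These come from the Cowling–Haagerup formula [CH] and are compared by Kummer's transformation. Theorem B is then deduced using $h$-harmonics, the Funk–Hecke formula and a Hecke–Bochner identity. Teng [T] extends Theorem B to $(k,a)$-generalized oscillators, taking Theorem A as an input.
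2. **Extension problem.** Ganguly, Manna and Thangavelu [GMT, Theorem 1.2] obtain the sharp inequality for $\kappa=0$ and $0<\sigma<1$, in Ornstein–Uhlenbeck form. They solve an extension problem, identify its Dirichlet-to-Neumann map and prove a trace Hardy inequality. They also use the Cowling–Haagerup formulas.

### What is new

We prove Theorem B and the following theorem without any of these tools.

**Theorem.** *In both settings, let $\delta>0$ and $0<\sigma<\alpha+2$. Then $W\ge B(\delta+|x|^2)^{-\sigma}$, and every $f$ in the form domain of $H_\sigma$ satisfies*
$$
4^\sigma\int W|f|^2\,d\mu\le Q(f).\tag{2}
$$
*Equality holds if and only if $f$ is a constant multiple of $w_{-\sigma}$.*

Since $4^\sigma>1$, this contains Theorem A. The main contribution is the proof. To my knowledge, the larger parameter range and the sharp inequality for $\kappa\ne0$ are also new.

## 2. Proof of Theorem B

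For $a\ge\nu/2$, Euler's beta integral and the substitution $\xi=e^{-2t}$ give
$$
\frac1{m(a)}=\frac1{\Gamma(\sigma)}\int_0^1\xi^{a-\frac{1+\sigma}2}(1-\xi)^{\sigma-1}d\xi
=\frac{2^\sigma}{\Gamma(\sigma)}\int_0^\infty e^{-2at}(\sinh t)^{\sigma-1}dt.\tag{3}
$$
So $m$ is positive and increasing on $[\nu/2,\infty)$. Since $\delta\le\delta+|x|^2$ and $H/4\ge\nu/2$,
$$
B\int\frac{|f|^2}{(\delta+|x|^2)^\sigma}\,d\mu\le m(\nu/2)\,\|f\|^2\le\langle m(H/4)f,f\rangle .
$$
Finally, $m(H/4)\le H_\sigma$ and $m(H/4)\le m(H/2)$. This proves both versions. ∎

## 3. Classical facts

Besides (3), the proof of the Theorem uses two facts about the heat semigroup $P_t=e^{-tH/2}$ and three standard formulas for $K_p$. None of them involves $\sigma$ or $\delta$.

**(F1)** *$P_t$ has a symmetric, strictly positive kernel $p_t(x,y)$.*

This can be read off from Mehler's formula
$$
p_t(x,y)=c\,(\sinh t)^{-\nu}e^{-\frac12(|x|^2+|y|^2)\coth t}\,E\Big(\frac{x}{\sinh t},y\Big),\qquad c>0.
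$$
In (L) this is the Hille–Hardy formula [Sz, (5.1.15)], with $E(x,y)=\sum_{k\ge0}\frac{(xy/2)^{2k}}{k!\,\Gamma(k+\nu)}$. In (D) it is [R1, Theorem 3.12], and $E$ is the Dunkl kernel, which is positive for real arguments [R2]. Only case (L) is needed for Theorem A.

**(F2)** *The Gaussians $g_t(x)=(\sinh t)^{-\nu}e^{-\frac12|x|^2\coth t}$ satisfy $P_tg_\tau=g_{t+\tau}$ for $t,\tau>0$.*

Indeed, let $\varphi_n(x)=L_n^\alpha(|x|^2)e^{-|x|^2/2}$. Then $H\varphi_n=(4n+2\nu)\varphi_n$ in both settings, because in (D) the operator $H$ acts on radial functions as $L_\alpha$. The generating function of the Laguerre polynomials [Sz, (5.1.9)] reads
$$
g_\tau=2^\nu\sum_{n\ge0}e^{-(2n+\nu)\tau}\varphi_n .
$$
The series converges in $L^2(\mu)$, since $\|\varphi_n\|$ grows at most polynomially. Now apply $P_t$ term by term.

**(F3)** For $z>0$ and real $p$ we have [DLMF, 10.32.9, 10.25.3, 10.32.8]
$$
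K_p(z)=\int_0^\infty e^{-z\cosh t}\cosh(pt)\,dt,\qquad K_p(z)\sim\sqrt{\frac{\pi}{2z}}\,e^{-z}\quad(z\to\infty),\tag{4}
$$
$$
\int_1^\infty(y^2-1)^{p-\frac12}e^{-zy}\,dy=\frac{\Gamma(p+\frac12)}{\sqrt\pi}\Big(\frac2z\Big)^pK_p(z)\qquad(p>-\tfrac12).\tag{5}
$$

## 4. Proof of the Theorem

By (4), $K_p(z)$ is positive and increases with $|p|$. So the quotient of Macdonald functions in (1) is at least $1$, which proves $W\ge B(\delta+|x|^2)^{-\sigma}$. The quotient is continuous for $z\ge\delta/2$ and tends to $1$ at infinity, so $W$ is bounded.

### Step 1. The inverse has a positive kernel

Let $R=H_\sigma^{-1}$, a bounded operator. By (3) with $a=H/4$,
$$
R=\frac{2^{-\sigma}}{\Gamma(\sigma)}\int_0^\infty(\sinh t)^{\sigma-1}P_t\,dt.\tag{6}
$$
By (F1) and Tonelli's theorem, $R$ has the symmetric kernel
$$
G(x,y)=\frac{2^{-\sigma}}{\Gamma(\sigma)}\int_0^\infty(\sinh t)^{\sigma-1}p_t(x,y)\,dt>0.
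$$

### Step 2. The inverse maps one mixture of Gaussians to another

For $s=\pm\sigma$ put
$$
k_s(t)=(\sinh t)^{-1-s}e^{-\frac\delta2\coth t},\qquad u_s=\int_0^\infty k_s(t)\,g_t\,dt .
$$
Substitute $y=\coth t$, so that $(\sinh t)^{-2}=y^2-1$, and use (5):
$$
u_s(x)=\int_1^\infty(y^2-1)^{\frac{\nu+s-1}2}e^{-zy}\,dy
=\frac{\Gamma(\frac{\nu+1+s}2)}{\sqrt\pi}\Big(\frac2z\Big)^{\frac{\nu+s}2}K_{\frac{\nu+s}2}(z).\tag{7}
$$
The integral converges because $\sigma<\nu+1$. It shows that $0<u_s\le Ce^{-|x|^2/2}$, so $u_s\in L^2(\mu)$. Set
$$
u=u_{-\sigma},\qquad v=\delta^\sigma u_\sigma,\qquad V=v/u .
$$
By (7) and (1), $u$ is a positive multiple of $w_{-\sigma}$, and $V=4^\sigma W$. We claim that
$$
Rv=u.\tag{8}
$$

By (6), (F2) and Tonelli's theorem, with $T=t+\tau$,
$$
Rv=\frac{(\delta/2)^\sigma}{\Gamma(\sigma)}\int_0^\infty\Big(\int_0^T\sinh^{\sigma-1}(T-\tau)\,k_\sigma(\tau)\,d\tau\Big)\,g_T\,dT .
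$$
In the inner integral put $\eta=\coth\tau-\coth T$. Then
$$
\sinh(T-\tau)=\eta\,\sinh T\,\sinh\tau,\qquad d\eta=-(\sinh\tau)^{-2}d\tau .
$$
All powers of $\sinh\tau$ cancel, and the inner integral equals
$$
(\sinh T)^{\sigma-1}e^{-\frac\delta2\coth T}\int_0^\infty\eta^{\sigma-1}e^{-\delta\eta/2}\,d\eta
=k_{-\sigma}(T)\,\frac{\Gamma(\sigma)}{(\delta/2)^\sigma}.
$$
This proves (8).

### Step 3. Two squares

Let $f$ be in the form domain, and put $\phi=f/u$ and $h=Vf=v\phi$. Since $V$ is bounded, $h\in L^2(\mu)$, so $Rh$ lies in the domain of $H_\sigma$. Expanding the first square gives
$$
Q(f-Rh)=Q(f)-2\int V|f|^2d\mu+\langle Rh,h\rangle .
$$
Expanding the second, with the symmetry of $G$ and (8), gives
$$
\begin{aligned}
\frac12\iint G(x,y)\,v(x)v(y)\,|\phi(x)-\phi(y)|^2\,d\mu(x)\,d\mu(y)
&=\int|\phi|^2\,v\,Rv\,d\mu-\langle Rh,h\rangle\\
&=\int V|f|^2d\mu-\langle Rh,h\rangle .
\end{aligned}
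$$
The cross term converges absolutely because $\langle R|h|,|h|\rangle<\infty$. Adding the two identities, we obtain
$$
Q(f)-\int V|f|^2d\mu=Q(f-Rh)+\frac12\iint G(x,y)\,v(x)v(y)\,|\phi(x)-\phi(y)|^2\,d\mu(x)\,d\mu(y).
$$
The right side is nonnegative and $V=4^\sigma W$, which proves (2).

If equality holds, the double integral vanishes. Since $G>0$, the function $\phi$ is then constant almost everywhere. Conversely, $u=Rv$ lies in the domain of $H_\sigma$, and $Q(u)=\langle v,u\rangle=\int Vu^2\,d\mu$. ∎

## 5. Remarks

**The factor $4^\sigma$.** Theorem A is true as printed, but its constant is smaller than the sharp one by the factor $4^\sigma$. Here "sharp" refers to the form domain, where the optimizer lies.

There is a quick independent check. As $\delta\to\infty$, (1) and (4) give $\sup W\to m(\nu/2)$, whereas the lowest eigenvalue of $H_\sigma$ is $4^\sigma m(\nu/2)$. The factor is lost in [CRT, Lemma 3.10], which omits the powers $|\lambda|^{\pm\sigma}$ of [CRT, Lemma 3.8] at $\lambda=\frac12$. For $\kappa=0$ our constant agrees with that of [GMT], whose operator is unitarily equivalent to $2^{-\sigma}H_\sigma$.

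**The corollaries in [CRT].** Corollary 1.3 is the case $\kappa=0$ of Theorem B. Corollaries 1.4–1.6, on pure powers, follow as they do there, from the spectral inequality $H_\sigma\le\|H_\sigma H^{-\sigma}\|\,H^\sigma$.

**Why the proof is short.** Working with $H_\sigma^{-1}$ avoids hypersingular integrals, so Tonelli's theorem replaces all kernel estimates and approximation arguments. In the variable $\coth t$, the inverse acts on the coefficients of a mixture of Gaussians as Weyl's fractional integral, up to powers of $\sinh t$. Exponentials are eigenfunctions of that integral, so the key identity (8) reduces to the definition of $\Gamma(\sigma)$. No Laguerre coefficient of $w_{\pm\sigma}$ is computed. Step 3 does not require $f$ to be radial, so no spherical decomposition is needed.

**Credit for ideas.** Step 3 is Schur's test [Sc] written as an identity, a classical route to Hardy inequalities. As I recall, an argument of this kind also appears on the Heisenberg group in [RT], where the weights come from the Cowling–Haagerup formula. The integral (3) is used in [CRT] to find a fundamental solution, and $k_s$ is the kernel of the extension problem in [GMT]. Building Hardy weights from time integrals of a heat kernel is the method of Bogdan, Dyda and Kim [BDK]. Garofalo and Tralli [GT] used heat kernels to prove intertwining formulas analogous to (8) on groups of Heisenberg type. No result of these papers is assumed above.
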